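\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Real}{\mathrm{Re}\,}
\newcommand{\Imag}{\mathrm{Im}\,}
\newcommand{\sech}{\mathrm{sech}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sonic fronts for the Allen--Cahn relaxation model]{Traveling waves for the Allen--Cahn model with large relaxation time: sonic fronts and their stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The Allen--Cahn model with Maxwell--Cattaneo relaxation is studied with no restriction on the relaxation time, so that the damping in the associated wave equation may be negative. A monotone front between the two stable states is shown to exist for every relaxation time. Beyond two sharp and explicit thresholds there are discontinuous fronts, which move exactly at the characteristic speeds. The main result is the nonlinear stability of these sonic fronts, for classes of data that include smooth functions and large perturbations. For every bistable reaction and every large relaxation time there are exactly three monotone fronts: the smooth one is unstable, and the two sonic ones, which move in opposite directions, are stable. In the same regime, any measurable pattern of the two phases is carried by a stable traveling wave.
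\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the propagation of interfaces in the \emph{Allen--Cahn model with relaxation}
\begin{equation}\label{model}
u_t=v_x+f(u),\qquad \tau v_t=u_x-v,
\end{equation}
in which the flux $v$ of a reacting density $u$ adjusts to the gradient $u_x$ on a time scale $\tau>0$. Throughout, $f\in C^3(\R)$ is bistable: for some $\alpha\in(0,1)$,
\begin{equation*}
\begin{aligned}
&f(0)=f(\alpha)=f(1)=0,&\quad &f'(0)<0,\quad f'(\alpha)>0,\quad f'(1)<0,\\
&f>0\ \text{in }(-\infty,0)\cup(\alpha,1),&&f<0\ \text{in }(0,\alpha)\cup(1,\infty).
\end{aligned}
\end{equation*}
The standard example is the cubic
\begin{equation}\label{cubic}
f(u)=u(1-u)(u-\alpha).
\end{equation}
Elimination of $v$ gives the one-field equation
\begin{equation}\label{onefield}
\tau u_{tt}+(1-\tau f'(u))u_t=u_{xx}+f(u).
\end{equation}
For $\tau=0$ this is the parabolic Allen--Cahn equation, whose dynamics is governed by a unique stable front \cite{FM}.

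By a \emph{front} we mean a bounded distributional solution $(U,V)(\xi)$ of \eqref{model}, $\xi=x-ct$, with
\begin{equation*}
(U,V)(-\infty)=(0,0),\qquad (U,V)(+\infty)=(1,0).
\end{equation*}
Fronts are counted up to translations. A front is \emph{monotone} if $U$ is, and \emph{sonic} if $c$ is one of the characteristic speeds $\pm1/\sqrt\tau$.

The available theory relies on the positivity of the damping in \eqref{onefield}. Lattanzio, Mascia, Plaza and Simeoni \cite{LMPS} proved existence, uniqueness and nonlinear stability of the front when $\tau\max_{[0,1]}|f'|<1$. Existence and spectral stability persist as long as the damping is positive \cite{GK,LMPS2}, and the passage from spectral to nonlinear stability of smooth waves is treated in \cite{RM}. For constant damping, global stability is due to Gallay and Joly \cite{GJ}. Since $f'(\alpha)>0$, however, the damping in \eqref{onefield} changes sign when $\tau$ is large. The energy is then no longer decreasing, and the system is not cooperative in its characteristic variables.

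The behavior for large $\tau$ is left as an open problem in \cite{LMPS}, together with two observations on the cubic case. The computed speeds approach $1/\sqrt\tau$, and for $\alpha\to1/2$ an approximate formula for the speed, taken from \cite{MFF}, is singular at $\tau=10$. We determine here the monotone fronts for large $\tau$ and their stability, and we explain both observations.

The closest earlier work is by Bouin, Calvez and Nadin \cite{BCN}, on concave monostable reactions. They found that the front of minimal speed is discontinuous and sonic when $\tau f'(0)>1$, and proved its linear stability in a weighted space. Their nonlinear stability result is restricted to positive damping. In the bistable case the transition is not decided by a linearization. It occurs at the thresholds
\begin{equation*}
\tau_+:=\min_{0<u<\alpha}\frac{1-u}{|f(u)|},\qquad \tau_-:=\min_{\alpha<u<1}\frac{u}{f(u)},
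\end{equation*}
which for \eqref{cubic} are $\tau_+=4/\alpha^2$ and $\tau_-=4/(1-\alpha)^2$.

\begin{theorem}\label{thm:existence}
For every $\tau>0$, system \eqref{model} has a monotone front. Moreover:\par
(a) There is no front with $c^2\tau>1$. A front with $c=\pm1/\sqrt\tau$ exists if and only if $\tau\geq\tau_\pm$, and every such front is discontinuous.\par
(b) The fronts with $c^2\tau<1$ are smooth and monotone. There is a function $\gamma_*\in C^1(\R)$, depending only on $f$, with
\begin{equation}\label{asympt}
\gamma_*'>0,\qquad \gamma_*(\beta)=\beta/\tau_\pm+O(1)\quad\text{as }\beta\to\pm\infty,
\end{equation}
such that these fronts correspond bijectively to the solutions of $\beta=\tau\gamma_*(\beta)$. The speed is given by $c/\sqrt{1-c^2\tau}=\gamma_*(\beta)$.\par
(c) If $\tau\gamma_*'(\beta)>1$, the linearization at the corresponding front has a positive eigenvalue.
\end{theorem}

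We turn to the stability of sonic fronts. By symmetry it suffices to consider $c=1/\sqrt\tau$. Set
\begin{equation*}
G(u):=u-\tau f(u),\qquad p:=u+\sqrt\tau\,v,\qquad q:=u-\sqrt\tau\,v,
\end{equation*}
and assume that
\begin{equation}\label{S}
G^{-1}(1)=\{z_0,z_*,1\},\quad z_0<z_*<1,\quad G'>0\text{ on }[0,z_0],\quad G'(z_*)<0.
\end{equation}
This holds for every $f$ when $\tau$ is large, and for \eqref{cubic} exactly when $\tau>\tau_+$. Under \eqref{S} there is a unique monotone front $(U,V)$ of speed $1/\sqrt\tau$. Its density increases from $0$ to $z_0$ on $\xi<0$, jumps at $\xi=0$, and equals $1$ for $\xi>0$. The corresponding function $P=U+\sqrt\tau V$ is continuous, whereas $Q=U-\sqrt\tau V$ jumps.

No continuous function is uniformly close to $Q$, so we allow the data to have a transition layer $[-\ell,\ell]$, with $\ell\geq0$. Fix $M>0$. We consider Borel data such that $|q_0|\leq M$ in the layer and one of the following holds.

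\smallskip
\noindent\textbf{(A)} \emph{Small perturbations.} $|p_0-P|\leq\varepsilon$ on $\R$, and $|q_0-Q|\leq\varepsilon$ for $|x|>\ell$.

\smallskip
\noindent\textbf{(B)} \emph{Large perturbations.} There is $r\in(1/2,\alpha)$ with $\tau|f(u)|\geq|u|$ on $[-r,r]$. For some $a_0,a_1\geq0$ with $a_1<1-\alpha$ and $a_0+a_1<2r-1$, we have $-a_0\leq p_0\leq1+a_1$ in the layer and
\begin{equation*}
|u_0|+\sqrt\tau|v_0|\leq a_0\ \text{ for }x<-\ell,\qquad |u_0-1|+\sqrt\tau|v_0|\leq a_1\ \text{ for }x>\ell.
\end{equation*}

\begin{theorem}\label{thm:stability}
Assume \eqref{S}. There are positive constants $\varepsilon_0,\ell_0,K,C,\theta$, depending on $f,\tau,M$ and, in case {\rm(B)}, on $r,a_0,a_1$, with the following properties. Let $\ell\leq\ell_0$, and let the data satisfy {\rm(A)} with $\varepsilon\leq\varepsilon_0$, or {\rm(B)}. Then the solution is global and bounded. Put $\mathbf{w}(\xi,t):=(u,v)(\xi+t/\sqrt\tau,t)$.\par
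(a) As $t\to\infty$, $\mathbf{w}(\cdot,t)$ converges to a sonic front, pointwise on $\R$ and uniformly on $|\xi|>\ell$. The limit equals $(1,0)$ for $\xi>\ell$ and a translate of $(U,V)$ for $\xi<-\ell$. In case {\rm(A)}, $|\mathbf{w}-(U,V)|\leq C(\varepsilon+\ell)$ for all $|\xi|>\ell$, $t\geq0$.\par
(b) If the layer is steep, in the sense that
\begin{equation}\label{steep}
q_0(x_2)-q_0(x_1)\geq K(x_2-x_1)\qquad\text{for }-\ell\leq x_1<x_2\leq\ell,
\end{equation}
then there is $\delta\in[-\ell,\ell]$ such that
\begin{equation*}
|\mathbf{w}(\xi,t)-(U,V)(\xi-\delta)|\leq Ce^{-\theta t}\bigl(1+|\xi-\delta|^{-1/2}\bigr),\qquad \xi\neq\delta,\ t\geq0.
\end{equation*}
\end{theorem}

The perturbations need not decay at infinity, and no weight is used. Part (b) applies to fine mollifications of the front, so smooth solutions develop a jump in infinite time. Condition \eqref{steep} cannot be dropped (Remark \ref{rem:steep}).

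If $\alpha>1/2$, any $r\in(1/2,\alpha)$ is admissible in (B) once $\tau$ is large. For \eqref{cubic}, an admissible $r$ exists exactly when $\tau>4/(2\alpha-1)$. Class (B) contains the Riemann datum $u_0=\mathbf{1}_{(0,\infty)}$, $v_0=0$, and its steep regularizations. Thus, for large $\tau$, the winner of the Riemann problem is decided by the sign of $\alpha-1/2$. For small $\tau$ the direction of the front is decided by the sign of $\int_0^1f$ \cite{LMPS}, and the two rules may disagree.

The next theorem describes the regime of large relaxation for an arbitrary bistable reaction.

\begin{theorem}\label{thm:large}
There are $\tau_\infty,C>0$, depending on $f$, such that the following holds for $\tau>\tau_\infty$.\par
(a) There are exactly three monotone fronts. One is smooth, has speed $|c|\leq C/\tau$, and is spectrally unstable. The other two have speeds $\pm1/\sqrt\tau$ and are nonlinearly stable in the sense of Theorem \ref{thm:stability}.\par
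(b) For every Borel set $E\subset\R$ there is a traveling wave $(U_E,V_E)$ of speed $1/\sqrt\tau$ with $|U_E-\mathbf{1}_E|\leq C/\tau$. Perturbations of it that are small in $L^\infty$ decay exponentially in $L^\infty$.
\end{theorem}

Hence either phase can invade the other at the maximal speed, whichever has the lower potential. Also, the global attractivity of the front, conjectured in \cite{LMPS} on the basis of simulations with moderate $\tau$, does not extend to large $\tau$.

The mechanism is the following. Along each characteristic $x-t/\sqrt\tau=\mathrm{const}$, the variable $q$ solves a scalar differential equation driven by $p$. Under \eqref{S} this equation is bistable, and its repelling branch empties the range of $u$ where the damping is negative. Information crosses these characteristics in one direction only, which lets us treat the region ahead of the layer, the layer, and the wake one after the other. Discontinuous patterns built on two stable branches are known for reaction--diffusion--ODE systems \cite{CKMS}, and discontinuous waves of scalar balance laws are analyzed in \cite{DR}.

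Our last result concerns intermediate values of $\tau$.

\begin{theorem}\label{thm:intermediate}
(a) Let $f$ be the cubic \eqref{cubic} with $\alpha=1/2$. For $\tau<10$, the only eigenvalue of the standing front with $\Real\lambda\geq0$ is $\lambda=0$, and it is simple. For $\tau>10$ this front has a positive eigenvalue. For $10<\tau<16$ there are also smooth fronts moving in both directions.\par
(b) Let $f$ be the cubic \eqref{cubic} with $\alpha\geq2/3$. For $\tau\geq4/\alpha^2$, every front with $c>0$ is sonic.\par
(c) There are a smooth bistable $f$ and $\tau>0$ for which \eqref{model} has exactly one front, and this front has a positive eigenvalue.
\end{theorem}

Part (a) identifies the singularity at $\tau=10$ as a front bifurcation, similar to the nonequilibrium Ising--Bloch transition in activator--inhibitor systems \cite{HM}. By (b), the characteristic speed is reached at a finite value of $\tau$. This agrees with the speeds tabulated in \cite{LMPS} for $\alpha=0.8$, $\tau\geq7$ and for $\alpha=0.9$, $\tau\geq5$. By (c), a stable front need not exist between the two regimes. We do not decide the stability of the moving smooth fronts of the cubic model for $1/\max f'\leq\tau<\min\tau_\pm$.

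\medskip
\noindent\textbf{Plan of the paper.}
Section \ref{sec:fronts} constructs and classifies the fronts. Section \ref{sec:spectral} contains the instability criterion and the count of fronts for large $\tau$. Section \ref{sec:nonlinear} is devoted to the nonlinear stability of sonic waves, and Section \ref{sec:intermediate} to the proof of Theorem \ref{thm:intermediate}.

\medskip
\noindent\textbf{Notations.}
We write $s^+=\max\{s,0\}$, and $\mathbf{1}_E$ for the indicator function of $E$. The letter $C$ denotes positive constants that may change from line to line.

\section{Propagating fronts}\label{sec:fronts}

The profile of a traveling wave solves
\begin{equation}\label{profile}
cU'+V'+f(U)=0,\qquad U'+c\tau V'-V=0.
\end{equation}
The \emph{reflection} $(u,v)(x,t)\mapsto(1-u,v)(-x,t)$ transforms \eqref{model} into the same system with reaction $-f(1-u)$. It maps fronts to fronts, reverses their speed, and exchanges $\tau_+$ with $\tau_-$.

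\subsection{Sonic fronts}
For $c=1/\sqrt\tau$, system \eqref{profile} is equivalent to $V=-\sqrt\tau f(U)$ together with
\begin{equation}\label{sonic}
P=G(U),\qquad \frac{dP}{dy}=P-U=-\tau f(U),\qquad y:=\xi/\sqrt\tau.
\end{equation}
In particular $P$ is Lipschitz, while $U$ may switch between branches of $G^{-1}$.

\begin{proposition}\label{prop:sonic}
Every front of speed $1/\sqrt\tau$ is discontinuous, and there is none if $\tau<\tau_+$. If $\tau\geq\tau_+$ there is a monotone one, which is unique under \eqref{S}. Condition \eqref{S} holds for all large $\tau$.
\end{proposition}

\begin{proof}
1. Let $\zeta_1$ be the inverse of $G$ near $1$. For large $y$, a front satisfies $P_y=P-\zeta_1(P)$. The equilibrium $P=1$ is repelling, because $G'(1)>1$. Hence $U=1$ on a maximal half-line $(y_0,\infty)$. If $U(y)\to1$ as $y\uparrow y_0$, uniqueness for the same equation would extend this half-line. So $U$ has an essential limit point $z\neq1$ as $y\uparrow y_0$, and $G(z)=1$. The signs of $f$ force $z\in(0,\alpha)$. Therefore $\tau=(1-z)/|f(z)|\geq\tau_+$.

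2. If $\tau\geq\tau_+$, then $G$ takes the value $1$ in $(0,\alpha)$. For $P\in[0,1]$ set
\begin{equation*}
\zeta_0(P):=\min\{u\geq0:G(u)=P\}.
\end{equation*}
This function is increasing, with values in $[0,\alpha)$, and $P-\zeta_0(P)=-\tau f(\zeta_0(P))$ lies between two positive multiples of $P$. The relation $y=-\int_P^1ds/(s-\zeta_0(s))$ thus defines an increasing Lipschitz function $P(y)$ on $y<0$, with $P(-\infty)=0$ and $P(0)=1$. Taking $U=\zeta_0(P)$ for $y<0$ and $U=1$ for $y>0$, we obtain a monotone solution of \eqref{sonic}.

3. Assume \eqref{S} and let $U$ be any monotone front of this speed. By Step 1, $0\leq U\leq z_*$ on $y<y_0$. There $P$ is nondecreasing, so $P\leq1$ and $U\in[0,z_0]\cup\{z_*\}$. The value $z_*$ cannot be taken on an interval, since $f(z_*)\neq0$. Thus $P_y=P-\zeta_0(P)$ and $P(y_0)=1$, which determines $P$.

4. Choose $\rho>0$ small, so that $f'<0$ on $[0,\rho]$ and $f'>0$ on $[\alpha-\rho,\alpha]$. For large $\tau$ we have $G'>0$ on $[0,\rho]$, $G>1$ on $[\rho,\alpha-\rho]$, and $G'<0$ on $[\alpha-\rho,\alpha]$. As $G(0)=0$ and $G(\alpha)=\alpha$, condition \eqref{S} follows.
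\end{proof}

For the cubic, $G(u)-1=(1-u)(\tau u(\alpha-u)-1)$. Hence \eqref{S} is equivalent to $\tau>4/\alpha^2$, and $z_0=\frac12(\alpha-\sqrt{\alpha^2-4/\tau})$.

\subsection{Smooth fronts}
If $c^2\tau\neq1$, system \eqref{profile} can be solved for $(U',V')$. Its bounded solutions are therefore classical, and it is equivalent to $V=(1-c^2\tau)U'-c\tau f(U)$ and
\begin{equation*}
(1-c^2\tau)U''+c(1-\tau f'(U))U'+f(U)=0.
\end{equation*}
For $c^2\tau>1$, the linearizations at $U=0$ and $U=1$ have positive determinant and trace of the sign of $c$. The two points are both sources or both sinks, so there is no front. For $c^2\tau<1$, the variable $\xi/\sqrt{1-c^2\tau}$ leads to
\begin{equation}\label{lienard}
U''+(\gamma-\beta f'(U))U'+f(U)=0,\qquad \gamma=\frac{c}{\sqrt{1-c^2\tau}},\quad\beta=\tau\gamma.
\end{equation}
We regard $\gamma$ and $\beta$ as independent parameters. Along an increasing orbit, $U'=\phi(U)$ with
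\begin{equation}\label{slope}
\phi_u=-\gamma+\beta f'(u)-f(u)/\phi.
\end{equation}

\begin{lemma}\label{lem:curve}
For every $\beta\in\R$ there is exactly one $\gamma=\gamma_*(\beta)$ for which the equation in \eqref{lienard} has an orbit from $0$ to $1$. This orbit is unique and increasing. The function $\gamma_*$ is $C^1$ and satisfies \eqref{asympt}, and
\begin{equation}\label{derivative}
\gamma_*'(\beta)=\frac{\int_0^1f'm\,du}{\int_0^1m\,du},\qquad m(u):=\exp\Bigl(-\int_\alpha^u\frac{f}{\phi^2}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
1. Consider an orbit from $0$ to $1$. At a critical point, $U''=-f(U)\neq0$. Hence $0\leq U\leq1$, local maxima lie in $(\alpha,1)$, and local minima lie in $(0,\alpha)$. Suppose that there is a first critical point, with value $u_1<1$. The initial arc is a graph over $(0,u_1)$ in the upper half of the phase plane. Every later increasing arc starts below this graph and cannot cross it. So $U\leq u_1$, a contradiction. Thus $U'>0$.

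2. In the upper half-plane, the unstable manifold of the saddle $0$ is a graph $\phi_0$ over $(0,\alpha)$, and the stable manifold of the saddle $1$ is a graph $\phi_1$ over $(\alpha,1)$. Indeed, the sign of $f$ keeps them off the axis, and $|(\phi^2)_u|\leq C(1+\phi^2)$. This bound also shows that both extend to $u=\alpha$ and that
\begin{equation*}
\cM(\gamma,\beta):=\phi_0(\alpha)-\phi_1(\alpha)
\end{equation*}
is continuous. By \eqref{slope}, $\phi+\gamma u-\beta f$ increases on $(0,\alpha)$ and decreases on $(\alpha,1)$. Hence
\begin{equation*}
\phi_0(\alpha)\geq-\gamma\alpha,\qquad\phi_1(\alpha)\geq\gamma(1-\alpha).
\end{equation*}
For $\gamma\geq0$ we have $(\phi_0^2)_u\leq C(1+\phi_0^2)$ with $C$ independent of $\gamma$, so $\phi_0(\alpha)$ stays bounded as $\gamma\to+\infty$. Likewise $\phi_1(\alpha)$ stays bounded as $\gamma\to-\infty$. Therefore $\cM(\cdot,\beta)$ has a zero.

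At a zero, the common value is positive. Otherwise the equilibrium $\alpha$ would be approached monotonically both forward and backward in time. This is impossible: since $f'(\alpha)>0$, it is a sink, a source, or a linear center around which nearby orbits turn. So the zeros of $\cM$ are exactly the connections from $0$ to $1$.

3. Let $\cM(\gamma,\beta)=0$. Since $\phi$ has simple zeros at $0$ and $1$, the weight $m$ vanishes at both points like a positive power of the distance. The derivatives of $\phi_0,\phi_1$ with respect to the parameters are bounded near the saddles, and \eqref{slope} gives
\begin{equation*}
(m\,\partial_\gamma\phi_i)_u=-m,\qquad(m\,\partial_\beta\phi_i)_u=f'm.
\end{equation*}
Integrating, we find
\begin{equation*}
\partial_\gamma\cM=-\int_0^1m<0,\qquad\partial_\beta\cM=\int_0^1f'm=\int_0^1\frac{f^2}{\phi^2}\,m>0.
\end{equation*}
All zeros of $\cM(\cdot,\beta)$ have negative derivative, so there is only one. The implicit function theorem yields \eqref{derivative} and $\gamma_*'>0$.

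4. Let $\beta>0$, $\gamma=\gamma_*(\beta)$, and $Y:=\phi-\gamma^+(1-u)-\beta f$. Then $Y(1)=0$ and $Y_u\geq-f/\phi$. On $(\alpha,1)$ we have $Y\leq\phi$, so $((Y^+)^2)_u\geq-2f$. As $Y$ increases on $(0,\alpha)$, it follows that $Y\leq(2\int_\alpha^1f)^{1/2}$ there. We evaluate this inequality at a point where the minimum $\tau_+$ is attained, and use $\phi>0$. The result is $\gamma^+\geq\beta/\tau_+-C$.

For large $\beta$ we thus have $\gamma>0$, $Y_u=-f/\phi$ and $Y(\alpha)\geq0$. Let $u_1$ be the largest point of $(0,\alpha]$ at which $\phi\leq1$. Then $Y(u_1)\geq-\max_{[0,1]}|f|$, whence $\gamma(1-u_1)+\beta f(u_1)\leq C$. This gives $\gamma\leq\beta/\tau_++C$. The case $\beta\to-\infty$ follows by reflection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}(a), (b)]
Both statements follow from Proposition \ref{prop:sonic}, Lemma \ref{lem:curve} and \eqref{lienard}. If $\tau\geq\min\tau_\pm$ there is a monotone sonic front. If $\tau<\min\tau_\pm$, then $\tau\gamma_*(\beta)-\beta\to\mp\infty$ as $\beta\to\pm\infty$, so there is a smooth front.
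\end{proof}

\section{Linearization and spectral instability}\label{sec:spectral}

Let $(U,V)$ be a smooth front, and put $\varrho:=1-c^2\tau$ and $g(\xi):=1-\tau f'(U(\xi))$. A number $\lambda$ is an eigenvalue if the linearization of \eqref{model} has a nontrivial solution $e^{\lambda t}(w,\hat v)(\xi)$ with $(w,\hat v)\in H^1$. For $\Real\lambda\geq0$, as in \cite{LMPS}, this amounts to $(1+\tau\lambda)\hat v=\varrho w'+c\tau(\lambda-f'(U))w$ and
\begin{equation}\label{eigen}
\varrho w''+c(g+2\tau\lambda)w'+\bigl(cg'+f'(U)-\lambda g-\tau\lambda^2\bigr)w=0.
\end{equation}
The substitution $w=\psi\exp\bigl(-\frac{c}{2\varrho}\int_0^\xi(g+2\tau\lambda)\bigr)$ turns \eqref{eigen} into $\cH_\lambda\psi=0$, where
\begin{equation*}
\cH_\lambda:=-\varrho\,\partial_\xi^2+\frac{c^2g^2}{4\varrho}-\frac{cg'}{2}-f'(U)+\frac{\lambda g+\tau\lambda^2}{\varrho}.
\end{equation*}
For real $\lambda\geq0$, the limits of \eqref{eigen} at $\pm\infty$ have one positive and one negative characteristic root. The same is true for $\cH_\lambda\psi=0$, and the substitution shifts both roots by the same amount. Since the coefficients converge exponentially, $w$ decays at $\pm\infty$ if and only if $\psi$ does.

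\begin{lemma}\label{lem:test}
If $\langle\cH_{\lambda_0}\psi,\psi\rangle<0$ for some $\lambda_0>0$ and $\psi\in H^1$, then the front has a real eigenvalue $\lambda>\lambda_0$.
\end{lemma}

\begin{proof}
For $\lambda>0$ the operator $\cH_\lambda$ is self-adjoint in $L^2$, and its essential spectrum lies in $(0,\infty)$. The bottom of its spectrum is continuous in $\lambda$, negative at $\lambda_0$, and positive for large $\lambda$. It vanishes for some $\lambda>\lambda_0$, and there it is an eigenvalue of $\cH_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}(c)]
The function $\psi_0:=U'\exp\bigl(\frac{c}{2\varrho}\int_0^\xi g\bigr)$ belongs to the kernel of $\cH_0$. By \eqref{slope}, $\psi_0^2\,d\xi$ is a constant multiple of $m(u)\,du$ under the change of variable $u=U(\xi)$. Hence \eqref{derivative} gives
\begin{equation}\label{melnikov}
\langle\cH_\lambda\psi_0,\psi_0\rangle=\varrho^{-1}\bigl(\lambda(1-\tau\gamma_*'(\beta))+\tau\lambda^2\bigr)\|\psi_0\|_{L^2}^2.
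\end{equation}
If $\tau\gamma_*'(\beta)>1$, this is negative for small $\lambda>0$, and Lemma \ref{lem:test} applies.
\end{proof}

The coefficient of $\lambda$ in \eqref{melnikov} is, up to a positive factor, the Melnikov integral of \cite{LMPS}. It is always positive in the setting of that paper, and it is negative for large $\tau$, as we now show.

\begin{proof}[Proof of Theorem \ref{thm:large}(a)]
By \eqref{asympt}, for $\tau\geq2\max\tau_\pm$ the function $\tau\gamma_*(\beta)-\beta$ tends to $\pm\infty$ as $\beta\to\pm\infty$, and its zeros lie in an interval $[-B,B]$ independent of $\tau$. If moreover $\tau\min_{[-B,B]}\gamma_*'>1$, there is exactly one zero. The corresponding front has $|c|\leq B/\tau$ and is unstable by Theorem \ref{thm:existence}(c). By Proposition \ref{prop:sonic} and reflection, for large $\tau$ there is exactly one monotone front with each of the speeds $\pm1/\sqrt\tau$. Theorem \ref{thm:stability}, proved next, applies to both.
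\end{proof}

\section{Nonlinear stability of sonic fronts}\label{sec:nonlinear}

Replacing $(x,t,v,f)$ by $(x/\sqrt\tau,t/\tau,\sqrt\tau v,\tau f)$, we assume in this section that $\tau=1$. Put $y=x-t$, $D=\partial_t-2\partial_y$ and $h(u)=u+f(u)$. Then \eqref{model} becomes
\begin{equation}\label{kinetic}
\begin{aligned}
q_t&=p-G(u)=h(u)-q,\\
Dp&=q-G(u)=h(u)-p,
\end{aligned}
\qquad\qquad u=\tfrac12(p+q).
\end{equation}
Solutions are Borel functions, bounded for bounded times, which satisfy each equation in integrated form along every one of its characteristics. All bounds below involve $f$ only on a fixed bounded interval. We may therefore assume that $f$ is globally Lipschitz, so that Picard iteration gives a unique global solution. Note that $q$ stays at fixed $y$, whereas $p$ travels to the left.

\subsection{Trapping regions and linear decay}
We use a time-dependent version of the classical method of invariant rectangles; see \cite{Hi} for its use in random walk systems.

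\begin{lemma}\label{lem:trap}
Consider $q_t=R(p,q)$, $Dp=S(p,q)$ for $y$ in an interval $J$ and $t_0\leq t\leq t_1$, where $R,S$ may depend on $(y,t)$ in a bounded Borel way and are uniformly Lipschitz in $(p,q)$. Let $p^-\leq p^+$ and $q^-\leq q^+$ be bounded Borel functions, Lipschitz along the respective characteristics, such that
\begin{equation*}
\pm\bigl(Dp^\pm-S(p^\pm,q)\bigr)\geq0,\qquad\pm\bigl(q^\pm_t-R(p,q^\pm)\bigr)\geq0
\end{equation*}
for all $q\in[q^-,q^+]$ and $p\in[p^-,p^+]$. Suppose that a solution satisfies $p^-\leq p\leq p^+$ and $q^-\leq q\leq q^+$ at $t=t_0$, and that $p^-\leq p\leq p^+$ at the right endpoint of $J$, if there is one. Then these bounds hold throughout.
\end{lemma}

\begin{proof}
Replace $q$ in $S$, and $p$ in $R$, by their projections on $[q^-,q^+]$ and $[p^-,p^+]$. Solve the modified system with the same data. Scalar comparison along each characteristic shows that its solution satisfies the bounds. It therefore solves the original system, and uniqueness concludes the proof.
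\end{proof}

The difference $(\tilde p,\tilde q)$ between a solution of \eqref{kinetic} and a stationary solution with density $U$ satisfies
\begin{equation}\label{diff}
\tilde q_t=-\tfrac12\bar g\,\tilde q+(1-\tfrac12\bar g)\tilde p,\qquad D\tilde p=-\tfrac12\bar g\,\tilde p+(1-\tfrac12\bar g)\tilde q,
\end{equation}
where $\bar g=\int_0^1G'(U+s(u-U))\,ds$. We shall use that
\begin{equation}\label{contract}
-\tfrac12\bar g+|1-\tfrac12\bar g|=\max\{1-\bar g,-1\}.
\end{equation}

\begin{lemma}\label{lem:decay}
Let \eqref{diff} hold for $y<y_0$, $t_0\leq t\leq t_1$. Assume that $0<g_0\leq\bar g\leq g_1$, and that $\bar g\geq1+\nu>1$ for $y<y_0-L$. There are $C,\mu>0$, depending only on $g_0,g_1,\nu,L$, such that in the supremum norm on $y<y_0$
\begin{equation*}
\|(\tilde p,\tilde q)(t)\|\leq Ce^{-\mu(t-t_0)}\|(\tilde p,\tilde q)(t_0)\|+C\sup_{t_0\leq s\leq t}e^{-\mu(t-s)}|\tilde p(y_0,s)|.
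\end{equation*}
\end{lemma}

\begin{proof}
Put $\mu=\min\{1,\nu,g_0/4\}$, $k=1+g_1$, $\Lambda=4k/g_0$ and $2N=\mu+k\Lambda$. Define
\begin{equation*}
p^\pm=\pm A\exp\bigl(N\min\{y_0-y,L\}-\mu(s-t_0)\bigr)
\end{equation*}
at time $s$. Set $q^\pm=\Lambda p^\pm$ for $y\geq y_0-L$, and $q^\pm=p^\pm$ for $y<y_0-L$. In the first region, the inequalities of Lemma \ref{lem:trap} follow from $|1-\bar g/2|\leq k$, $Dp^+=k\Lambda p^+$ and $k-\Lambda g_0/2\leq-\mu\Lambda$. In the second they follow from \eqref{contract}. It remains to take for $A$ the larger of $\|(\tilde p,\tilde q)(t_0)\|$ and $\sup_{t_0\leq s\leq t}e^{\mu(s-t_0)}|\tilde p(y_0,s)|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stability}}
We proceed from right to left. The rate $\mu>0$ and the bounds $\varepsilon_0,\ell_0\leq\frac12$ are decreased finitely many times. No constant depends on $\ell$ or $\varepsilon$.

\medskip
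1. \emph{Ahead of the layer.} In case (A), put $a_1=\varepsilon$ and take $\varepsilon_0\leq(1-\alpha)/2$. In both cases there is $\mu\in(0,1]$ with $f(u)(1-u)\geq\mu(1-u)^2$ for $|u-1|\leq a_1$. Let $A=a_1e^{-\mu t}$. If $p=1+A$ and $|q-1|\leq A$, then $1\leq u\leq1+A$ and
\begin{equation*}
h(u)-p\leq-\mu(u-1)-(1+A-u)\leq-\mu A.
\end{equation*}
The other three sides of the square are treated in the same way. Lemma \ref{lem:trap} gives
\begin{equation}\label{ahead}
|p-1|\leq a_1e^{-\mu t},\qquad|q-1|\leq a_1e^{-\mu t}\qquad\text{for }y>\ell.
\end{equation}

\medskip
2. \emph{Bounds in the layer.} Let $M'=\max\{M,5\}$, and let $C_0$ bound $|q-G(u)|$ for $|p|\leq3$, $|q|\leq M'$. Assume $C_0\ell\leq1$. We apply Lemma \ref{lem:trap} on $[-\ell,\ell]$ with
\begin{equation*}
p^\pm=\pm\bigl(2+\tfrac12C_0(\ell-y)\bigr),\qquad q^\pm=\pm M'.
\end{equation*}
The inequalities for $q^\pm$ hold because $G(u)\geq u$ for $u\geq1$ and $G(u)\leq u$ for $u\leq0$. Thus $|p|\leq3$, $|q|\leq M'$ and $|Dp|\leq C_0$ in the layer. A characteristic of $p$ spends a time at most $\ell$ there, so
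\begin{equation}\label{player}
|p(y,t)-1|\leq a_1e^{-\mu(t-\ell)}+C_0\ell\qquad\text{for }|y|\leq\ell,\ t>\ell.
\end{equation}

\medskip
3. \emph{Convergence in the layer.} Put $z_1=1$. For $j\in\{0,*,1\}$ let $\zeta_j$ be the local inverse of $G$ with $\zeta_j(1)=z_j$. Choose $\eta,\mu>0$ so that the intervals
\begin{equation*}
I_j:=[2z_j-1-\eta,\,2z_j-1+\eta]
\end{equation*}
are disjoint, $G'\geq2\mu$ on $[z_j-\eta,z_j+\eta]$ for $j=0,1$, and $G'\leq-2\mu$ on $[z_*-\eta,z_*+\eta]$. Next choose $\eta'\in(0,\eta)$ so that two properties hold for $|p-1|\leq\eta'$. First, $2\zeta_j(p)-p\in I_j$. Second, for $|q|\leq M'$ outside the interiors of the $I_j$, the function $p-G((p+q)/2)$ is bounded away from zero and has the same sign as for $p=1$.

By \eqref{player}, there is a fixed $T_1$ such that $|p-1|\leq\eta'$ in the layer for $t\geq T_1$. From then on, $q(y,\cdot)$ cannot leave $I_0$ or $I_1$. Once it is at or below the lower end of $I_*$, it enters $I_0$ within a fixed time. Once it is at or above the upper end, it enters $I_1$ within a fixed time. Hence every $y\in[-\ell,\ell]$ has an index $j(y)$ and a first time $t(y)\geq T_1$ such that
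\begin{equation*}
q(y,t)\in I_{j(y)}\qquad\text{for }t\geq t(y).
\end{equation*}

The function $j$ is Borel. Let $P^\infty$ solve
\begin{equation*}
P^\infty_y=P^\infty-\zeta_{j(y)}(P^\infty)\quad\text{on }[-\ell,\ell],\qquad P^\infty(\ell)=1.
\end{equation*}
For small $\ell$ we have $1-\eta'\leq P^\infty\leq1$; the upper bound holds because $\zeta_j(1)\leq1$. Put $U^\infty=\zeta_{j(y)}(P^\infty)$ in the layer and $U^\infty=1$ for $y>\ell$. For $y<-\ell$ put $U^\infty=U(y-\delta')$, where $\delta'\geq-\ell$ is chosen so that $G(U^\infty)$ is continuous at $-\ell$. By \eqref{sonic}, $U^\infty$ defines a sonic front. Let $(\tilde p,\tilde q)$ be the difference between the solution and this front.

For $t\geq t(y)$, the first equation in \eqref{diff} holds with $\bar g\geq2\mu$ if $j(y)\neq*$, and with $\bar g\leq-2\mu$ if $j(y)=*$. Since $\tilde q$ is bounded, we obtain
\begin{align}
|\tilde q(y,t)|&\leq Ce^{-\mu(t-t(y))}+C\int_{t(y)}^te^{-\mu(t-s)}|\tilde p(y,s)|\,ds&&\text{if }j(y)\neq*,\label{qstable}\\
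|\tilde q(y,t)|&\leq C\int_t^\infty e^{-\mu(s-t)}|\tilde p(y,s)|\,ds&&\text{if }j(y)=*.\nonumber
\end{align}
Integration of the second equation in \eqref{diff} gives, for $t>\ell$,
\begin{equation}\label{pint}
|\tilde p(y,t)|\leq Ce^{-\mu t}+C\int_y^\ell\bigl(|\tilde p|+|\tilde q|\bigr)\bigl(y',t-\tfrac12(y'-y)\bigr)\,dy'.
\end{equation}
Let $X=\limsup_{t\to\infty}\sup_{|y|\leq\ell}|\tilde p(y,t)|$. The bounds on $\tilde q$ imply that $\sup_{s\geq t-\ell}|\tilde q(y,s)|$ decreases, as $t\to\infty$, to a limit not exceeding $CX$. By dominated convergence in \eqref{pint}, $X\leq C\ell X$. Thus $X=0$ for small $\ell_0$. In the layer, $\tilde p\to0$ uniformly and $\tilde q\to0$ pointwise.

\medskip
4. \emph{Steep layers.} Assume \eqref{steep}. Let $-\ell\leq y_1<y_2\leq\ell$ and $\Delta=y_2-y_1$. We compare the two points along characteristics of $p$, which avoids any regularity assumption on the data. Set
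\begin{equation*}
q^1(t)=q(y_1,t+\Delta/2),\qquad q^2(t)=q(y_2,t),\qquad d=q^2-q^1.
\end{equation*}
By Step 2, $|p(y_2,t)-p(y_1,t+\Delta/2)|\leq C_0\Delta$. Hence $|d'|\leq C|d|+C\Delta$, and $d(0)\geq(K-C)\Delta$. For $t\geq T_1$, as long as $q^1,q^2\in I_*$ and $d\geq0$, we also have $d'\geq\mu d-C_1\Delta$. Fix $K$ so large that $d(T_1)\geq(1+C_1/\mu)\Delta$. Then
\begin{equation*}
d(t)\geq\Delta e^{\mu(t-T_1)}
\end{equation*}
as long as both functions remain in $I_*$. This cannot last beyond the time $T_1+\mu^{-1}(\log(2\eta/\Delta))^+$. At the first time $t\geq T_1$ at which one of them is not in the interior of $I_*$, we have $q^1<q^2$. So either $q^1$ is at or below the lower end of $I_*$, or $q^2$ is at or above the upper end. With $T(\Delta):=C+\mu^{-1}\log(1/\Delta)$, we conclude that
\begin{equation}\label{dichotomy}
j(y_1)=0,\ \ t(y_1)\leq T(\Delta),\qquad\text{or}\qquad j(y_2)=1,\ \ t(y_2)\leq T(\Delta).
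\end{equation}

Let $\delta$ be the supremum of $\{y:j(y)=0\}$, or $\delta=-\ell$ if this set is empty. By \eqref{dichotomy}, $j=0$ for $y<\delta$ and $j=1$ for $y>\delta$. Hence $U^\infty=U(\cdot-\delta)$ away from $\delta$. Applying \eqref{dichotomy} to the points $y$ and $(y+\delta)/2$, we get
\begin{equation*}
e^{\mu t(y)/2}\leq C|y-\delta|^{-1/2}.
\end{equation*}
Let $N(t)=\sup_{s\leq t}\sup_{|y|\leq\ell}e^{\mu s/2}|\tilde p(y,s)|$. We use \eqref{qstable} for $s\geq t(y)$, and the boundedness of $\tilde q$ for $s<t(y)$. This gives
\begin{equation*}
|\tilde q(y,s)|\leq Ce^{-\mu s/2}\bigl(|y-\delta|^{-1/2}+N(t)\bigr),\qquad s\leq t.
\end{equation*}
The singularity is integrable, so \eqref{pint} yields $N(t)\leq C+C\ell N(t)$. For small $\ell_0$ it follows that
\begin{equation}\label{layerrate}
|\tilde p|\leq Ce^{-\mu t/2},\qquad|\tilde q|\leq Ce^{-\mu t/2}|y-\delta|^{-1/2}\qquad\text{for }|y|\leq\ell.
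\end{equation}

\medskip
5. \emph{Confinement of the wake.} Choose $\rho,\nu>0$ with $G'\geq1+\nu$ on $[-2\rho,2\rho]$, $z_0+\rho<z_*$ and $\rho\leq1$. We claim that there are fixed $r'<z_*$, $L$ and $T$ such that
\begin{equation}\label{confine}
-1\leq u\leq r'\ \text{ for }y<-\ell,\ t\geq0,\qquad|u|\leq2\rho\ \text{ for }y<-\ell-L,\ t\geq T.
\end{equation}
Observe first that, for any $r'<z_*$, the coefficient in \eqref{diff} satisfies
\begin{equation}\label{gpositive}
\bar g\geq g_0>0\qquad\text{for }u\in[-1,r'],\ U\in[0,z_0].
\end{equation}
Indeed, $G'>0$ on $[0,z_0]$, $G<0$ on $[-1,0)$, and $G>1$ on $(z_0,z_*)$. So the continuous function $\bar g$ is positive on this compact set.

In case (A), Steps 1 and 2 give $|p(-\ell,t)-P(-\ell)|\leq\varepsilon+C\ell$ for all $t\geq0$. Take $L$ such that $U\leq\rho$ for $y<-L$. As long as $|u-U|\leq\rho$ in the wake, Lemma \ref{lem:decay} applies to the difference with $(P,Q)$, and gives
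\begin{equation}\label{lyap}
|p-P|+|q-Q|\leq C(\varepsilon+\ell)\qquad\text{for }y<-\ell.
\end{equation}
Apart from the inflow at $y=-\ell$, the supremum of this difference can grow only at a bounded rate. For small $\varepsilon_0,\ell_0$, a continuation argument thus proves \eqref{lyap} for all times. This implies \eqref{confine} with $r'=z_0+\rho$.

In case (B) we have $uh(u)\leq0$ on $[-r,r]$. In particular $G(r)\geq2r>1$, so $r<z_*$. Choose $a>a_0$ and $b>1+a_1$ with $a+b\leq2r$, and set
\begin{equation*}
A=ae^{-t},\qquad B=b\max\{e^{-t},e^{(y+\ell)/2}\}\geq A.
\end{equation*}
Then $A_t=DA=-A$, $DB=-B$ and $B_t\geq-B$. Consider the rectangle
\begin{equation}\label{box}
-A\leq p\leq B,\qquad-B\leq q\leq A.
\end{equation}
On the sides $p=B$ and $q=A$ we have $0\leq u\leq r$, hence $h(u)\leq0$. On the other two sides $-r\leq u\leq0$, hence $h(u)\geq0$. By \eqref{kinetic}, the inequalities of Lemma \ref{lem:trap} hold. The initial data satisfy \eqref{box}. By Step 2, the inflow $p(-\ell,t)$ is at most $1+a_1+C_0\ell$. It is at least $-a_0-C_0\ell$ for $t\leq\ell$, and positive for $t>\ell$. So it satisfies \eqref{box} as well, if $\ell_0$ is small. Therefore $|u|\leq(A+B)/2$ in the wake, which proves \eqref{confine} with $r'=r$.

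\medskip
6. \emph{Conclusion.} In the wake, $0\leq U^\infty(y)\leq U(y+\ell)\leq z_0$. By \eqref{confine} and \eqref{gpositive}, after enlarging $L$, Lemma \ref{lem:decay} applies to $(\tilde p,\tilde q)$ with $y_0=-\ell$ and $t_0=T$. By Step 3, $\tilde p(-\ell,t)\to0$, so $(\tilde p,\tilde q)\to0$ uniformly in the wake. Together with \eqref{ahead} and \eqref{lyap}, this proves (a). Under \eqref{steep}, the inflow decays exponentially by \eqref{layerrate}, and hence so does the difference in the wake. This proves (b). \qed

\begin{remark}\label{rem:steep}
In case (A) one can take $T_1=0$. Then $j(y)=0$ wherever $q_0(y)$ lies below $I_*$, and $j(y)=1$ wherever it lies above. Smooth data for which $q_0$ crosses $I_*$ three times in the layer therefore converge to a front that is not monotone.
\end{remark}

\subsection{Waves with a prescribed pattern}

\begin{proof}[Proof of Theorem \ref{thm:large}(b)]
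Before rescaling, $f'\leq-k<0$ on fixed neighborhoods of $0$ and $1$. For large $\tau$, the image of each of them under $G$ contains a neighborhood of $[0,1]$. The inverse branches $\zeta_0,\zeta_1:[0,1]\to[0,1]$ satisfy
\begin{equation*}
0<\zeta_j'\leq(1+k\tau)^{-1},\qquad|\zeta_j-j|\leq(k\tau)^{-1}.
\end{equation*}
Let $j(y)=\mathbf{1}_E(\sqrt\tau y)$. The map
\begin{equation*}
P\mapsto\int_y^\infty e^{y-s}\zeta_{j(s)}(P(s))\,ds
\end{equation*}
is a contraction on $C(\R;[0,1])$. Its fixed point $P$ and $U_E=\zeta_{j(y)}(P)$ solve \eqref{sonic}. If $u$ is uniformly close to $U_E$, then $\bar g\geq1+k\tau$ in \eqref{diff}. By \eqref{contract} and Lemma \ref{lem:trap}, for small $\varepsilon$ the bounds $|\tilde p|,|\tilde q|\leq\varepsilon e^{-\mu t}$, with $\mu=\min\{1,k\tau\}$, propagate from $t=0$ to all rescaled times $t$.
\end{proof}

\section{Intermediate relaxation times}\label{sec:intermediate}

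We return to the original variables and prove the three parts of Theorem \ref{thm:intermediate}.

\subsection{The balanced cubic}
For $\alpha=1/2$ the standing front is $U=\frac12(1+\tanh s)$, $s=x/(2\sqrt2)$. Thus $\gamma_*(0)=0$, and $\phi$ and $m$ are multiples of $u(1-u)$. Since $f'(u)=3u(1-u)-\frac12$, formula \eqref{derivative} gives $\gamma_*'(0)=1/10$.

For $\tau>10$ the front is unstable by Theorem \ref{thm:existence}(c). If also $\tau<16=\tau_\pm$, the function $\tau\gamma_*(\beta)-\beta$ is positive for small $\beta>0$ and tends to $-\infty$ as $\beta\to+\infty$. This yields a smooth front with $c>0$, and reflection yields one with $c<0$.

Let $\tau<10$ and $\Real\lambda\geq0$. Equation \eqref{eigen} reads
\begin{equation*}
w_{ss}+(6\sigma\,\sech^2s-\kappa^2)w=0,\qquad\sigma=1+\tau\lambda,\quad\kappa^2=\sigma(4+8\lambda),\quad\Real\kappa>0.
\end{equation*}
Write $6\sigma=\nu(\nu+1)$. The solution that decays at $+\infty$ is
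\begin{equation*}
(\sech\,s)^\kappa\,{}_2F_1\bigl(\kappa-\nu,\kappa+\nu+1;\kappa+1;\tfrac12(1-\tanh s)\bigr).
\end{equation*}
By the behavior of ${}_2F_1$ at $1$ \cite[\S15.4(ii)]{NIST}, the coefficient of the growing exponential at $-\infty$ is a nonzero multiple of $1/(\Gamma(\kappa-\nu)\Gamma(\kappa+\nu+1))$. Hence $\lambda$ is an eigenvalue if and only if $(\kappa+n)(\kappa+n+1)=6\sigma$ for some integer $n\geq0$, that is,
\begin{equation}\label{quant}
(2n+1)\kappa+n(n+1)=(1+\tau\lambda)(2-8\lambda).
\end{equation}

For $n=0$, squaring gives $\lambda=0$ or $\lambda=(\tau-2\pm\sqrt{6\tau+4})/(4\tau)$. The smaller of the last two roots is negative. The larger exceeds $1/4$, and would give $\kappa<0$.

Let $n\geq1$. For real $\lambda$ we have $\kappa\geq2$, so the left side of \eqref{quant} is at least $8$, while the right side is at most $7$. By conjugation, it remains to consider $\omega=\Imag\lambda>0$. For $\omega_1,\omega_2$ in the first quadrant, the log-concavity of the sine gives $\Imag\sqrt{\omega_1\omega_2}\geq\sqrt{\Imag\omega_1\,\Imag\omega_2}$. Hence $\Imag\kappa\geq\sqrt{8\tau}\,\omega$. The imaginary part of \eqref{quant} then implies $3\sqrt{8\tau}\leq2\tau$, which is false.

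Finally, the kernel at $\lambda=0$ is spanned by $(U',V')$. A generalized eigenfunction would solve $\cH_0w=-gU'$. This is impossible, because $\int gU'^2=(1-\tau/10)\int U'^2\neq0$. Part (a) is proved.

\subsection{Saturation of the speed}
Let $\alpha\geq2/3$ and $\tau\geq4/\alpha^2$. Suppose that there is a smooth front with $\gamma>0$. For $k>0$ put
\begin{equation*}
\bar\phi:=k(1-u)(u+1-2\alpha)+\gamma(1-G(u)),\qquad\Pi:=\frac{2k\bar\phi}{1-u}-u.
\end{equation*}
The function $\Pi$ is a convex quadratic polynomial. Since $\Pi(\alpha)=2k(k(1-\alpha)+\gamma)-\alpha$, we can choose $k$ so that $\Pi(\alpha)=0$. The assumptions on $\alpha$ and $\tau$ give $\bar\phi(\alpha/2)\leq0$, so $\Pi(\alpha/2)<0$. Hence $(u-\alpha)\Pi\geq0$ on $[\alpha/2,1]$.

By \eqref{slope} with $\beta=\tau\gamma$, the difference $Z=\phi-\bar\phi$ satisfies
\begin{equation*}
Z_u=\frac{u-\alpha}{\phi}\bigl(2kZ+(1-u)\Pi\bigr),\qquad Z(\alpha/2)>0.
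\end{equation*}
So $Z$ is positive on $[\alpha/2,1)$ and increasing on $(\alpha,1)$. This contradicts $Z(1)=0$ and proves (b).

\subsection{A reaction with no stable front}
1. Take $\tau=1$. Let $f_0$ be smooth and bistable, with $f_0(1-u)=-f_0(u)$, $f_0'\leq\frac12$, and $f_0(u)=-9u$ near $0$. For small $\eta>0$ choose a smooth $\varphi$ such that
\begin{equation*}
\varphi(s)=-9s\ \text{ outside }(2,4),\quad\varphi<0\ \text{ on }(0,\infty),\quad\varphi(2+\eta)=-1,\quad\varphi'\geq-40.
\end{equation*}
For small $\epsilon>0$ put $f(u)=\epsilon\varphi(u/\epsilon)$ on $[0,4\epsilon]$, $f(u)=-f(1-u)$ on $[1-4\epsilon,1]$, and $f=f_0$ elsewhere. This function is bistable with $\int_0^1f=0$, so it has a standing front.

2. Normalize the standing front by $U(0)=2\epsilon$. While $U\leq4\epsilon$, the function $W=U/\epsilon$ satisfies $W'=(-2\int_0^W\varphi)^{1/2}$, $W(0)=2$ and $W'(0)=6$. It does not depend on $\epsilon$, and $W'$ is bounded uniformly in $\eta$. As $\eta\to0$,
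\begin{equation*}
\int_{\{2\leq W\leq2+\eta\}}\bigl(\varphi'(W)+40\bigr)\,dx\longrightarrow\frac{17}{6}.
\end{equation*}
Here $\cH_\lambda=-\partial_x^2+(1+\lambda)(\lambda-f'(U))$. For large $\lambda$, the function $\psi=(1-\lambda|x|)^+$ is supported where $f'(U)=\varphi'(W)$, and
\begin{equation*}
\limsup_{\eta\to0}\langle\cH_\lambda\psi,\psi\rangle\leq2\lambda+\frac{2(1+\lambda)(\lambda+40)}{3\lambda}-\frac{17}{6}(1+\lambda)=-\frac{\lambda}{6}+O(1).
\end{equation*}
Fix $\lambda$ large and then $\eta$ small. By Lemma \ref{lem:test}, the standing front has a positive eigenvalue for every small $\epsilon$.

3. We show that there is no other front when $\epsilon$ is small. We have $0\leq G<1$ on $[0,\frac12]$ and $G(1-u)=1-G(u)$. Hence $\tau_\pm>1$, and there is no sonic front. By symmetry, it remains to exclude a smooth front with $\gamma>0$. Multiplying \eqref{slope} by $\phi$ and integrating, we would obtain
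\begin{equation}\label{balance}
\int_0^1G'\phi\,du=0.
\end{equation}
Let $Y=\phi+\gamma G$. Then $Y_u=-f/\phi$ and $Y(1)=\gamma$, so $\phi\leq Y\leq Y(\frac12)$ on $[0,1]$. On $[\frac12,\frac34]$ we have $Y\geq\gamma$ and $G\leq\frac34$, hence $\phi\geq Y/4\geq Y(\frac34)/4$. From $-(Y^2)_u=2fY/\phi$ we deduce
\begin{equation*}
Y(\tfrac34)^2\geq2\int_{3/4}^1f,\qquad Y(\tfrac12)^2\leq Y(\tfrac34)^2+8\int_{1/2}^{3/4}f.
\end{equation*}
Thus $Y(\frac12)\leq CY(\frac34)$, with $C$ independent of $\gamma$ and $\epsilon$. Now $G'\geq\frac12$ outside two intervals of length $4\epsilon$, on which $|G'|\leq C$. Therefore
\begin{equation*}
\int_0^1G'\phi\,du\geq\bigl(\tfrac1{32}-C\epsilon\bigr)Y(\tfrac34)>0
\end{equation*}
for small $\epsilon$. This contradicts \eqref{balance} and completes the proof of Theorem \ref{thm:intermediate}. \qed

\end{document}
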